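\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\reg}{\mathrm{reg}\,}
\newcommand{\sing}{\mathrm{sing}\,}
\newcommand{\spt}{\mathrm{spt}\,}
\newcommand{\id}{\mathrm{id}}
\newcommand{\X}{\mathbf{X}}

\title{Entropy of centrally symmetric submanifolds of codimension two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\maketitle

\begin{abstract}
We study the conjecture of Colding and Minicozzi that the round sphere
minimizes entropy in higher codimension. We prove the sharp bound, for
every $n \ge 2$, for closed connected orientable submanifolds
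$M^n \subset \R^{n+2}$ which are symmetric about the origin and whose
quotient is homologically nontrivial in $\RP^{n+1}$. This includes all
centrally symmetric spheres, knotted or not, and all centrally
symmetric surfaces of even genus in $\R^4$. We also show that the round
sphere is the only closed, orientable, centrally symmetric, $F$-stable
self-shrinker of codimension two.
\end{abstract}

\section{Introduction}

Let $M$ be a closed submanifold of $\R^N$, of dimension $n \ge 2$. For
$t \in \R$ consider the Gaussian area at the scale $e^{t/2}$,
\begin{equation}
\label{equation-area}
F_t(M) = \int_M G_t\, d\mu, \qquad
G_t(x) = (4\pi e^t)^{-n/2}\exp\Big(-\frac{e^{-t}|x|^2}{4}\Big).
\end{equation}
The entropy of Colding and Minicozzi \cite{cm-generic} is
$$\lambda(M) = \sup_{y\in\R^N,\ t\in\R}F_t(M-y).$$
By Huisken's formula \cite{huisken} it does not increase along the mean
curvature flow. The critical points of $F_0$ are the self-shrinkers,
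that is, the solutions to
\begin{equation}
\label{equation-shrinker}
H = -\frac{x^{\perp}}{2},
\end{equation}
where $H$ is the mean curvature vector. Let
$\Lambda_k = \lambda(S^k) = F_0(S^k(\sqrt{2k})\times\R^{n-k})$.
Stone \cite{stone} computed that
$$\frac32 > \frac4e = \Lambda_2 > \Lambda_3 > \dots
\qquad\mbox{and}\qquad \Lambda_1 > \Lambda_2.$$

If $N = n+1$, then $\lambda(M)\ge\Lambda_n$. This was proved for
self-shrinkers by Colding, Ilmanen, Minicozzi and White \cite{cimw},
and for all closed hypersurfaces by Bernstein and L.~Wang \cite{bw}
when $n\le 6$ and by Zhu \cite{zhu} in general. Ketover and Zhou
\cite{kz} gave a min-max approach in $\R^3$. Colding and Minicozzi
\cite{cm-complexity} conjectured that the sphere still has the least
entropy in higher codimension. For self-shrinking surfaces this was
shown by Bernstein \cite{bernstein} for projective planes and by
S.~Wang \cite{wang} for two-spheres.

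\begin{definition}
\label{definition-essential}
A closed, connected, orientable, embedded submanifold
$M^n\subset\R^{n+2}\setminus\{0\}$ is called {\it essential} if
$M = -M$ and the map $M/\pm\to\RP^{n+1}$ is nonzero on
$H_n(\,\cdot\,;\Z_2)$. The last condition says that a generic
$2$-plane through the origin meets $M$ in an odd number of antipodal
pairs.
\end{definition}

Our main result is the sharp bound for these submanifolds. They are not
assumed to be self-shrinkers, and there is no condition on their
curvature.

\begin{theorem}
\label{theorem-main}
If $M^n\subset\R^{n+2}$ is essential and $n\ge 2$, then
$$\lambda(M) \ge \sup_{t\in\R}F_t(M)\ge\Lambda_n.$$
The second inequality is an equality only if $M$ is a round sphere
centered at the origin.
\end{theorem}

This does not settle the whole conjecture, since we need the
codimension, the orientation and the symmetry. The proof of the bound
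uses no flow. We minimize $\int F_t^p\,dt$ in a homology class and let
$p\to\infty$. That produces a possibly singular self-shrinker with a
sharp bound on its second variation. We test the bound on the normal
parts of constant vectors, turned by a right angle in the normal plane.
Those test fields go back to Micallef \cite{micallef}; see also the
index theorem of Bernstein and Ketover \cite{bk} in codimension two.
Antipodal symmetry was used to separate unstable directions by Perdomo
\cite{perdomo}.

Theorem \ref{theorem-main} is proved in section $2$. Section $3$
applies it to spheres and to surfaces. In section $4$ we classify the
centrally symmetric stable self-shrinkers, without the homological
condition.

\section{Variational estimates and the lower bound on $\lambda$}

From now on $N = n+2$. We work with integral $n$-currents without
boundary, which we call cycles, and use the same letter for a cycle and
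its varifold. We refer to \cite{simon} for the standard facts about
them. A cycle is {\it symmetric} if its multiplicity $\theta$ and its
orienting $n$-vector $\xi$ satisfy
\begin{equation}
\label{equation-symmetric}
\theta(-x) = \theta(x), \qquad \xi(-x) = -\xi(x).
\end{equation}
A round sphere about the origin is symmetric, while a plane through the
origin is not. A vector field is {\it odd} if $X(-x) = -X(x)$. For such
$X$ the maps $\id + sX$ preserve (\ref{equation-symmetric}).

An essential $M$ is a symmetric cycle. Indeed, let
$w\in H^1(M/\pm;\Z_2)$ be the class of the double cover, so that
$w^n\ne0$. Since $M$ is orientable, $w_1(M/\pm)$ is $0$ or $w$. Wu's
formula gives $w_1w^{n-1} = \mathrm{Sq}^1w^{n-1} = (n-1)w^n$. Hence
$-\id$ has degree $(-1)^{n+1}$ on $M$, which is
(\ref{equation-symmetric}).

For a varifold $\Sigma$ and a finite family $\X = (X_a)$ of vector
fields, put
\begin{eqnarray*}
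q_t(\Sigma,\X) &=& -e^t\sum_a\frac{d^2}{ds^2}\Big|_{s=0}
F_t\big((\id+sX_a)_{\#}\Sigma\big),\\
\Gamma_t(\Sigma,\X) &=& \mbox{the largest eigenvalue of }
\Big(\int\langle X_a^{\perp},X_b^{\perp}\rangle G_t\,d\mu\Big)_{a,b}.
\end{eqnarray*}
The integrand of $q_0$ is a quadratic form in $(X_a,DX_a)$, continuous
in the point and the tangent plane, and bounded by
\begin{equation}
\label{equation-integrand}
C\sum_a\big(|DX_a|^2+(1+|x|^2)|X_a|^2\big)G_0.
\end{equation}
If $\Sigma$ satisfies (\ref{equation-shrinker}) and the $X_a$ are
normal fields supported in its regular part, then
$q_0 = \sum_aQ(X_a)$, where
\begin{equation}
\label{equation-Q}
Q(X) = \int\Big(|\langle A,X\rangle|^2+\frac12|X|^2
-|\nabla^{\perp}X|^2\Big)G_0\,d\mu
\end{equation}
and $A$ is the second fundamental form.

Let $\phi_t = H+\frac12e^{-t}x^{\perp}$. The first variation of $F_t$
in the direction $X$ is $-\int\langle\phi_t,X\rangle G_t\,d\mu$. Taking
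$X = x$ we get
\begin{equation}
\label{equation-derivative}
\frac{d}{dt}F_t = \int\Big(\frac{e^{-t}|x|^2}{4}-\frac n2\Big)G_t\,d\mu
= \frac12\int\langle\phi_t,x^{\perp}\rangle G_t\,d\mu.
\end{equation}
On a self-shrinker the right hand side is
$\frac14(e^{-t}-1)\int|x^{\perp}|^2G_t\,d\mu$. So either the
self-shrinker is a stationary cone and $F_t$ is constant, or $F_t$ has
a strict nondegenerate maximum at $t=0$.

For $m<\frac32$, denote by $\mathcal{S}_m$ the set of nonzero symmetric
cycles in $\R^N$, of locally finite mass, which satisfy
(\ref{equation-shrinker}) as varifolds and have $F_t\le m$ for all $t$.

\begin{lemma}
\label{lemma-class}
Every $\Sigma\in\mathcal{S}_m$ has $F_0(\Sigma)\ge1$. Its regular part
is a smooth oriented submanifold of multiplicity one which does not
contain the origin, and $\dim\sing\Sigma\le n-3$. If $n=2$, then
$\Sigma$ is not a cone.

Moreover, let $T_i$ be symmetric cycles with
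$$\limsup_i\,\sup_tF_t(T_i)\le m,\qquad \inf_iF_0(T_i)>0,\qquad
\int|\phi_0|^2G_0\,d\mu_i\to0.$$
Then a subsequence converges as varifolds to some
$\Sigma\in\mathcal{S}_m$, and $F_t(T_i)\to F_t(\Sigma)$ locally
uniformly in $t$. In particular $\mathcal{S}_m$ is compact.
\end{lemma}

\begin{proof}
Huisken's formula for the Brakke flow $\sqrt{-s}\,\Sigma$ gives
$\lambda(\Sigma) = F_0(\Sigma)\le m$. Hence
$\mu(B_r(x))\le Cr^n$ for all balls, and the density at each point of
the support lies in $[1,m]$. A stationary integral cone of density less
than $\frac32$ which splits off $\R^{n-2}$ is a plane of multiplicity
one, because the link of its cross section is a geodesic net without
junctions, of length less than $3\pi$. Dimension reduction and Allard's
regularity theorem \cite{allard} give the bound on $\sing\Sigma$, which
is empty if $n=2$. By the constancy theorem $\xi$ is continuous on
$\reg\Sigma$, so (\ref{equation-symmetric}) shows
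$0\notin\reg\Sigma$. For $n=2$ this means $0\notin\spt\Sigma$.

The $T_i$ satisfy $\mu_i(B_r(0))\le Cr^n$ and have locally bounded
first variation. By the compactness theorems of Allard and of Federer
and Fleming, a subsequence converges to an integral varifold $V$ and to
a symmetric cycle $\Sigma$. The volume bound gives the convergence of
$F_t$, so $V\neq0$. Also $V$ satisfies (\ref{equation-shrinker}), and
as above its density is at most $m$. White \cite{white} proved that
when cycles converge in both senses with locally bounded first
variation, $V$ is the varifold of $\Sigma$ plus twice an integral
varifold. Since $m<2$, the latter is zero.
\end{proof}

Fix an essential $M$. For $p>2$ define the dilation invariant energy
$$E_p(T) = \int_{-\infty}^{\infty}F_t(T)^p\,dt.$$
By a {\it $p$-minimizer} we mean a nonzero symmetric cycle $T$, with
compact support in $\R^N\setminus\{0\}$, such that $E_p(T)\le E_p(M)$
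and $E_p(T)\le E_p((\id+sX)_{\#}T)$ for every smooth odd $X$ and all
small $s$. We postpone their existence and first find what happens to
them as $p\to\infty$.

\begin{proposition}
\label{proposition-limit}
Suppose $m = \sup_tF_t(M)<\frac32$ and there is a $p$-minimizer for
every $p>2$. Then there is $\Sigma\in\mathcal{S}_m$ such that
\begin{equation}
\label{equation-key}
q_0(\Sigma,\X)\le\Gamma_0(\Sigma,\X)
\end{equation}
holds in one of the following senses.
\begin{itemize}
\item[(a)] It holds for all finite families of smooth odd fields with
compact support in $\R^N\setminus\{0\}$.
\item[(b)] $\Sigma$ is a cone, $n\ge3$, and it holds for all finite
families of smooth odd fields on $\R^N\setminus\{0\}$ which are
homogeneous of degree zero.
\end{itemize}
\end{proposition}

\begin{proof}
Let $T_p$ be a $p$-minimizer and $f(t) = F_t(T_p)$. From
(\ref{equation-area}),
\begin{equation}
\label{equation-slow}
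f(t+s)\ge e^{-ns/2}f(t)\qquad\mbox{for } s\ge0,
\end{equation}
so $\sup f^p\le\frac{np}{2}E_p(M)$. Since $E_p(M)^{1/p}\to m$, we have
\begin{equation}
\label{equation-sup}
\limsup_{p\to\infty}\,\sup_tF_t(T_p)\le m.
\end{equation}
The first variation of $E_p$ vanishes on odd fields by minimality, and
on even fields by symmetry. Thus $T_p$ is stationary for the area
weighted by $\rho = \int f^{p-1}G_t\,dt$. This means
$H = \nabla^{\perp}\ln\rho$, or equivalently
\begin{equation}
\label{equation-euler}
\int f(t)^{p-1}G_t(x)\phi_t(x)\,dt = 0
\qquad\mbox{for $\mu$-almost every } x.
\end{equation}
Let $D(t) = \int|\phi_t|^2G_t\,d\mu$ and define two measures on $\R$,
$$d\sigma = e^{-t}f^p\,dt,\qquad d\eta = pf^{p-1}D\,dt.$$

\begin{claim}
\label{claim-mass}
$\sigma(\R) = \eta(\R)<\infty$.
\end{claim}

\begin{proof}
Since $\frac12e^{-t}x^{\perp} = \phi_t-H$, identity
(\ref{equation-derivative}) reads
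$$e^{-t}f' = D-\int\langle\phi_t,H\rangle G_t\,d\mu.$$
Multiply by $pf^{p-1}$ and integrate in $t$. The last term drops out by
(\ref{equation-euler}), and an integration by parts turns the left hand
side into $\sigma(\R)$. All the integrals converge, because $H$ is
bounded and $\spt T_p$ is a compact subset of $\R^N\setminus\{0\}$.
\end{proof}

These measures may spread over many scales, so we have to choose one.
Fix $\kappa\in(0,\frac14]$. By the claim, the function
$$t_0\mapsto\int e^{-\kappa|t-t_0|}\big(d\eta-(1+\kappa)d\sigma\big)
+\frac{\kappa}{4}\int e^{-\kappa|t-t_0|/2}(d\sigma+d\eta)$$
has integral zero, so it is nonpositive at some $t_0$. A dilation of
$T_p$ translates $\sigma$ and $\eta$ and multiplies them by the same
constant. We may therefore take $t_0=0$. Divide both measures by
$Z_p = \int e^{-\kappa|t|}d\sigma$, keeping their names. Then
\begin{equation}
\label{equation-tight}
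\int e^{-\kappa|t|}d\sigma = 1,\quad
\int e^{-\kappa|t|}d\eta\le1+\kappa,\quad
\int e^{-\kappa|t|/2}(d\sigma+d\eta)\le\frac{8}{\kappa}.
\end{equation}
Hence there are $L_0$ and $C$, depending only on $\kappa$, with
$\sigma([-L_0,L_0])\ge\frac12$ and $\eta([-L_0,L_0])\le C$. Since
$d\eta/d\sigma = pe^tD/f$, we find $t_p\in[-L_0,L_0]$ with
\begin{equation}
\label{equation-almost}
e^{t_p}D(t_p)\le\frac{2C}{p}f(t_p).
\end{equation}

\begin{claim}
If $e^tD(t)\le f(t)$, then $f(t)\ge c(n)>0$.
\end{claim}

\begin{proof}
By scaling take $t=0$. From (\ref{equation-derivative}),
$$\int|x|^2G_0\,d\mu\le4nf+4D\le(4n+4)f.$$
So the ball $\{|x|^2\le8n+8\}$ carries at least half of $f$, and
$\int G_0^{n/(n-1)}d\mu\ge cf$. The Michael--Simon inequality for
integral varifolds (\cite{simon}, \S18) gives
$$(cf)^{\frac{n-1}{n}}\le C\int(|\nabla G_0|+|H|G_0)\,d\mu
\le C\int(|x|+|\phi_0|)G_0\,d\mu\le Cf,$$
which is the claim.
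\end{proof}

By (\ref{equation-sup}), (\ref{equation-almost}) and Lemma
\ref{lemma-class}, along a subsequence $t_p\to t_*$ and
$T_p\to\Sigma_{\kappa}$, where
$e^{-t_*/2}\Sigma_{\kappa}\in\mathcal{S}_m$. Let
$\Theta = F_{t_*}(\Sigma_{\kappa})\ge1$. Since $f$ converges locally
uniformly,
\begin{equation}
\label{equation-Z}
\liminf_{p\to\infty}Z_p^{1/p}\ge\Theta.
\end{equation}

We now pass the second variation to the limit. Fix $\X$ as in (a), and
let $\dot f_a(t)$, $\ddot f_a(t)$ be the first two derivatives of
$F_t((\id+sX_a)_{\#}T_p)$ at $s=0$. By minimality,
\begin{equation}
\label{equation-second}
-\int f^{p-1}\sum_a\ddot f_a\,dt\le(p-1)\int f^{p-2}\sum_a\dot f_a^2\,dt.
\end{equation}
Since $\dot f_a = -\int\langle\phi_t,X_a^{\perp}\rangle G_t\,d\mu$, we
have $\sum_a\dot f_a^2\le D\,\Gamma_t(T_p,\X)$. The support of $\X$ is
compact and misses the origin, so uniformly in $p$,
\begin{equation}
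\label{equation-decay}
|\dot f_a|+|\ddot f_a|+\Gamma_t(T_p,\X)\le Ce^{-n|t|/2}.
\end{equation}
Take any $\Theta'\in[\frac12,\Theta)$ and let $U_p = \{f>\Theta'\}$. By
(\ref{equation-Z}) and (\ref{equation-decay}), the complement of $U_p$
contributes $O(p\,\Theta'^p) = o(Z_p)$ to each side of
(\ref{equation-second}). Therefore
\begin{equation}
\label{equation-before-limit}
\int_{U_p}\frac{q_t(T_p,\X)}{f}\,d\sigma\le
\int_{U_p}\frac{\Gamma_t(T_p,\X)}{f}\,d\eta+o(1).
\end{equation}
For the same reason, if $\Sigma_{\kappa}$ is not a cone, so that $t_*$
is a strict maximum of $F_t(\Sigma_{\kappa})$, then $\sigma$ converges
on compact sets to a point mass at $t_*$. By (\ref{equation-tight}) its
mass is $e^{\kappa|t_*|}$.

\begin{claim}
The contributions of $\{|t|\ge L\}$ to (\ref{equation-before-limit})
tend to zero, uniformly in $\Theta'$, if we let $p\to\infty$ and then
$L\to\infty$.
\end{claim}

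\begin{proof}
We have $f\ge\frac12$ on $U_p$. So the claim follows from
(\ref{equation-tight}) and (\ref{equation-decay}), except for the left
hand side when $n=2$ and $t\ge L$, where $q_t$ is only bounded. In that
case we show $\sigma([L,\infty))\to0$ for a fixed large $L$.

By Lemma \ref{lemma-class}, $\Sigma_{\kappa}$ is not a cone, so its
mean curvature does not vanish identically. Choose an odd $X$, compactly
supported away from the origin, along which the first variation of the
area of $\Sigma_{\kappa}$ is positive. The corresponding derivative
satisfies
$$e^t\dot f(t) = \frac{1}{4\pi}\int\mathrm{div}_{T_p}X\,d\mu+O(e^{-t})
\ge c>0$$
for $t\ge L$, if $L$ and $p$ are large. Stationarity says
$\int e^t\dot f f^{-1}d\sigma = 0$. The part of this integral over
$\{t\le L\}$ tends to zero. Indeed, its left tail and the complement of
$U_p$ are estimated as before, and $\sigma$ concentrates at $t_*$,
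where the limit of $\dot f$ vanishes. Since $f\le2$, we get
$\sigma([L,\infty))\to0$.
\end{proof}

Assume first that $\Sigma_{\kappa}$ is not a cone. Given $L$, the set
$U_p\cap[-L,L]$ lies in any prescribed neighborhood of $t_*$, once
$\Theta'$ is close to $\Theta$ and $p$ is large. Then
(\ref{equation-tight}) and (\ref{equation-before-limit}) give
$q_{t_*}\le(1+\kappa)\Gamma_{t_*}$ on $\Sigma_{\kappa}$. After a
dilation, $\Sigma_{\kappa}\in\mathcal{S}_m$ and
\begin{equation}
\label{equation-noncone}
q_0(\Sigma_{\kappa},\X)\le(1+\kappa)\Gamma_0(\Sigma_{\kappa},\X)
\qquad\mbox{for all $\X$ as in (a).}
\end{equation}

Assume next that $\Sigma_{\kappa}$ is a cone. Then $n\ge3$ and
$f\to\Theta$ locally uniformly. Take weak limits of $\sigma$ and
$\eta$. They satisfy (\ref{equation-tight}), and for all $\X$ as in (a),
\begin{equation}
\label{equation-cone-average}
\int q_t(\Sigma_{\kappa},\X)\,d\sigma\le
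\int\Gamma_t(\Sigma_{\kappa},\X)\,d\eta.
\end{equation}
Now let $\X$ be as in (b), and let
$\psi(r) = \exp(-\kappa\sqrt{1+\ln^2r})$, where $r=|x|$. We have
$$|r\psi'|\le\kappa\psi,\qquad
\big|\ln\big(e^{\kappa|t|/2}\psi(e^{t/2}r)\big)\big|\le\kappa(1+|\ln r|).$$
Rescale the cone by $e^{-t/2}$ and use (\ref{equation-integrand}).
Since $r^{n-3-2\kappa}|\ln r|$ is integrable at zero, uniformly for
$\kappa\le\frac14$, we get
\begin{eqnarray*}
q_t(\Sigma_{\kappa},\psi\X) &=&
e^{-\kappa|t|}\big(q_0(\Sigma_{\kappa},\X)+O(\kappa)\big),\\
\Gamma_t(\Sigma_{\kappa},\psi\X) &=&
e^{-\kappa|t|}\big(\Gamma_0(\Sigma_{\kappa},\X)+O(\kappa)\big),
\end{eqnarray*}
with constants depending only on $n$ and $\X$. If we multiply $\psi$ by
cutoff functions of $\ln r$ with uniformly bounded derivatives, both
quantities stay bounded by $Ce^{-\kappa|t|}$. By dominated convergence,
(\ref{equation-cone-average}) then applies to $\psi\X$. This gives
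\begin{equation}
\label{equation-cone}
q_0(\Sigma_{\kappa},\X)\le\Gamma_0(\Sigma_{\kappa},\X)+C(n,\X)\kappa
\qquad\mbox{for all $\X$ as in (b).}
\end{equation}

Finally let $\kappa\to0$ along a sequence on which the same case always
occurs and $\Sigma_{\kappa}\to\Sigma\in\mathcal{S}_m$. Both $q_0$ and
$\Gamma_0$ converge; for cones they are given by integrals of continuous
functions over the links. So (\ref{equation-noncone}) yields (a), and
(\ref{equation-cone}) yields (b).
\end{proof}

Next we construct the minimizers.

\begin{lemma}
\label{lemma-existence}
If $M$ is essential, there is a $p$-minimizer for every $p>2$.
\end{lemma}

\begin{proof}
A symmetric cycle with compact support in $\R^N\setminus\{0\}$, reduced
mod $2$, is the lift of a flat cycle mod $2$ in the manifold
$(\R^N\setminus\{0\})/\pm$. Let $\mathcal{C}_R$ be the set of symmetric
cycles in $\{1\le|x|\le R\}$ for which that flat cycle is not
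homologous to zero. For large $R$ it contains a dilate of $M$.

On $\mathcal{C}_R$ a bound on $E_p$ bounds the mass. By Fatou's lemma
$E_p$ is lower semicontinuous, and the homology class is preserved under
flat convergence \cite{fleming}. So $E_p$ attains its minimum on
$\mathcal{C}_R$ at some $T\ne0$, and $E_p(T)\le E_p(M)$.

The set $I = \{|x|:x\in\spt T\}$ is an interval. Otherwise a sphere
about the origin would split $T$ into two nonzero symmetric cycles. One
of them would lie in $\mathcal{C}_R$ and have less energy.

In the open annulus we have $H = \nabla^{\perp}\ln\rho$, as before. The
function $\rho$ is radial and decreasing, and for $b\ge1$,
(\ref{equation-slow}) gives
$$\rho(bx) = b^{-n}\int f(t+2\ln b)^{p-1}G_t(x)\,dt\ge b^{-np}\rho(x).$$
Hence $|H|\le np/|x|$. By the monotonicity formula,
$\mu(B_{r/2}(x))\ge c(n,p)r^n$ whenever $x\in\spt T$ and
$r=|x|\in[2,R/2]$. It follows that $f(2\ln r)\ge c'(n,p)$ for
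$r\in I\cap[2,R/2]$. Since $E_p(T)\le E_p(M)$, the ratio
$\max I/\min I$ is bounded independently of $R$.

For large $R$, a dilate of $T$ therefore lies in the open annulus. It
has the same energy, so it is a $p$-minimizer.
\end{proof}

It remains to identify the limit. This is where we use that the
codimension is two. On an oriented submanifold let $J$ be the rotation
by $\pi/2$ in the normal bundle, and put
$$W_i = Je_i^{\perp},\qquad i = 1,\dots,N,$$
for an orthonormal basis $e_i$ of $\R^N$. The tensor $J$ is parallel
and $\nabla^{\perp}_Ye_i^{\perp} = -A(Y,e_i^{T})$. Hence
$$\sum_i|W_i|^2 = 2,\qquad
\sum_i|\nabla^{\perp}W_i|^2 = |A|^2 = \sum_i|\langle A,W_i\rangle|^2.$$
By (\ref{equation-Q}), for a cutoff function $\chi$,
\begin{equation}
\label{equation-trace}
\sum_iQ(\chi W_i) = \int(\chi^2-2|\nabla\chi|^2)G_0\,d\mu.
\end{equation}
Under (\ref{equation-symmetric}) we have $J(-x) = -J(x)$, so the fields
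$W_i$ are odd.

\begin{proposition}
\label{proposition-rigidity}
If $\Sigma\in\mathcal{S}_m$ satisfies (a) or (b) of Proposition
\ref{proposition-limit}, then $F_0(\Sigma)\ge\Lambda_n$.
\end{proposition}

\begin{proof}
Write $F = F_0(\Sigma)$. By a test function we mean a smooth even
function with compact support in $\reg\Sigma$ in case (a). In case (b)
we mean the degree zero extension of such a function on the regular part
of the link. A test function times a smooth odd normal field extends to
a field allowed in (\ref{equation-key}).

Since $\mathcal{H}^{n-2}(\sing\Sigma) = 0$ and $\mu(B_r(x))\le Cr^n$,
the usual covering argument gives test functions $0\le\chi_j\le1$ with
$\int|\nabla\chi_j|^2G_0\,d\mu\to0$, which are eventually equal to $1$
on the support of any given test function. Apply (\ref{equation-key})
to the family $(\chi_jW_i)_i$ and let $j\to\infty$. By
(\ref{equation-trace}),
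$$F\le\max_{|e|=1}\int|e^{\perp}|^2G_0\,d\mu.$$
So some unit vector, say $e_N$, is normal everywhere on $\reg\Sigma$.
Then
$$0 = \Delta x_N = \langle H,e_N\rangle = -\frac{x_N}{2},$$
and $\Sigma$ lies in $\R^{n+1} = \{x_N=0\}$. There it has the unit
normal $\nu = W_N$, and $W_i = -\langle\nu,e_i\rangle e_N$ for $i<N$.

Let $\gamma$ be the maximum of $\int\langle\nu,e\rangle^2G_0\,d\mu$
over unit vectors $e\in\R^{n+1}$. Then $\gamma<F$. Otherwise the same
argument puts $\Sigma$ in an $n$-plane, where by the constancy theorem
$\xi$ is constant, contrary to (\ref{equation-symmetric}).

Take a test function $u$, and replace the last member of our family by
$(\chi_j+su)\nu$. It is pointwise orthogonal to the other members.
Letting $j\to\infty$ in (\ref{equation-key}), we get
$$F+2s\int\Big(|A|^2+\frac12\Big)uG_0\,d\mu+s^2Q(u\nu)\le
\max\Big\{\gamma,\ \int(1+su)^2G_0\,d\mu\Big\}.$$
For small $s$ of either sign the second entry is the larger one, and
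there is equality at $s=0$. Hence
\begin{equation}
\label{equation-A}
\int\Big(|A|^2-\frac12\Big)uG_0\,d\mu = 0
\end{equation}
for all test functions $u$. Notice that $|A|^2$ is even.

In case (b) write $|A|^2 = S/r^2$, where $S = |A'|^2$ and $A'$ is the
second fundamental form of the link in $S^n$. Since
$$\int_0^{\infty}r^{n-1}e^{-r^2/4}dr = 2(n-2)\int_0^{\infty}r^{n-3}e^{-r^2/4}dr,$$
(\ref{equation-A}) gives $S\equiv n-2$. Simons' identity \cite{simons}
on the regular part of the link, which has dimension $n-1$, becomes
$$0 = \frac12\Delta S = |\nabla A'|^2+(n-1-S)S\ge n-2>0.$$
So case (b) does not occur.

In case (a) we get $|A|^2\equiv\frac12$. On a self-shrinking
hypersurface (see \cite{huisken}, \cite{cm-generic}),
$$\Delta|A|^2-\frac12\langle x,\nabla|A|^2\rangle
= 2|\nabla A|^2+|A|^2-2|A|^4,$$
so $\nabla A = 0$. A connected hypersurface with parallel nonzero
second fundamental form is an open subset of a round cylinder
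\cite{lawson}. By $|A|^2=\frac12$ and (\ref{equation-shrinker}), a
component of $\reg\Sigma$ is thus open in a rotated copy $Z$ of
$S^k(\sqrt{2k})\times\R^{n-k}$, with $1\le k\le n$. It is also closed in
$Z\setminus\sing\Sigma$, which is connected and has full measure in $Z$.
Therefore $F\ge F_0(Z) = \Lambda_k\ge\Lambda_n$.
\end{proof}

For the case of equality we need one more observation. Below,
$(\cdot,\cdot)$ and $\|\cdot\|$ refer to $L^2(G_0\,d\mu)$.

\begin{lemma}
\label{lemma-round}
Let $M^n\subset\R^{n+2}$ be a closed, connected, oriented
self-shrinker. If $Q(W_i)\le(W_i,H)^2/\|H\|^2$ for all $i$, then $M$ is
a round sphere centered at the origin.
\end{lemma}

\begin{proof}
We have $\langle W_i,H\rangle = -\langle e_i,JH\rangle$. By
(\ref{equation-trace}) and the Cauchy--Schwarz inequality,
$$F_0(M)\le\frac{1}{\|H\|^2}\Big|\int JH\,G_0\,d\mu\Big|^2\le F_0(M).$$
So $JH$ is a constant nonzero vector, which is normal everywhere. As
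above, $M$ lies in the hyperplane orthogonal to it, and $|H|$ is a
positive constant. By Huisken \cite{huisken}, a closed mean convex
self-shrinking hypersurface of dimension $n\ge2$ is $S^n(\sqrt{2n})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem-main}]
Suppose $m = \sup_tF_t(M)<\Lambda_n$. Then $m<\frac32$. Lemma
\ref{lemma-existence}, Proposition \ref{proposition-limit} and
Proposition \ref{proposition-rigidity} give $\Sigma\in\mathcal{S}_m$
with $F_0(\Sigma)\ge\Lambda_n>m$, which is impossible.

Now suppose $m = \Lambda_n$. The mean curvature flow $M_s$ starting at
$M$ stays essential for small $s>0$, so $F_t(M_s)\ge\Lambda_n$ for some
$t$. Huisken's formula gives $F_t(M_s)\le F_{t'}(M)\le\Lambda_n$, where
$e^{t'} = e^t+s$. Equality in that formula means that, after a
dilation, $M$ is a self-shrinker with $F_0(M) = \Lambda_n$.

Let $W$ be an odd normal field and $g(s,t) = F_t(M+sW)$. At $(0,0)$ the
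gradient of $g$ vanishes. Since $\phi_t = (1-e^{-t})H$, we have there
$$g_{ss} = -Q(W),\qquad g_{st} = -(W,H),\qquad g_{tt} = -\|H\|^2.$$
For small $s$ the maximum of $g(s,\cdot)$ is attained near $t=0$, and
by the first part it is at least $g(0,0)$. Hence
$Q(W)\le(W,H)^2/\|H\|^2$, and Lemma \ref{lemma-round} applies.
\end{proof}

\section{More on spheres and on surfaces in $\R^4$}

For many manifolds the homological condition in Definition
\ref{definition-essential} follows from the topology of $M$ alone.

\begin{theorem}
\label{theorem-spheres}
Let $M^n\subset\R^{n+2}$, $n\ge2$, be a closed embedded submanifold
with $M=-M$. Assume $M$ has the $\Z_2$-homology of $S^n$, or $M$ is a
connected orientable surface of even genus. Then
$\lambda(M)\ge\Lambda_n$, with equality only for a round sphere.
\end{theorem}

\begin{proof}
In both cases $M$ is connected and orientable. It does not contain the
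origin. If it did, we could remove a small ball about the origin, divide
by $\pm1$ and project to $\RP^{n+1}$. That would show that a linear
$\RP^{n-1}$ bounds mod $2$, which is false.

So $M\to M/\pm$ is a double cover, and by Theorem \ref{theorem-main} it
is enough to check that its class $w$ satisfies $w^n\ne0$. For a
homology sphere this follows from the Gysin sequence. For a surface of
even genus $g$, the quotient has odd Euler characteristic $1-g$. Hence it
is not orientable, $M$ is its orientation cover, and
$w^2 = w_1^2 = \chi(M/\pm) = 1$ mod $2$.
\end{proof}

\section{Stable self-shrinkers with central symmetry}

A closed self-shrinker is $F$-stable if each normal variation $W$ can be
accompanied by a variation of the center and of the scale of the
Gaussian, so that the second variation is nonnegative. By the second
variation formula (\cite{cm-generic}, \cite{alw}), this means
\begin{equation}
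\label{equation-stable}
Q(W)\le\frac{(W,H)^2}{\|H\|^2}+\frac12\|PW\|^2,
\end{equation}
where $P$ is the orthogonal projection onto
$\{y^{\perp}:y\in\R^N\}$. The round sphere is the only closed embedded
$F$-stable hypersurface \cite{cm-generic}. In higher codimension,
Andrews, Li and Wei \cite{alw} classified the $F$-stable self-shrinkers
which lie in a sphere, and those with parallel principal normal. The
fields $W_i$ allow us to treat another class, with no assumption on the
curvature.

\begin{theorem}
\label{theorem-stable}
Let $M^n\subset\R^{n+2}$, $n\ge2$, be a closed, connected, orientable,
embedded self-shrinker with $M=-M$. If $M$ is $F$-stable, then it is a
round sphere.
\end{theorem}

\begin{proof}
Since $M$ is connected, $\xi$ is either odd or even, and the $W_i$ have
the same parity as $\xi$. The field $H$ is odd and the fields
$y^{\perp}$ are even. If $\xi$ is odd, then $PW_i=0$ and Lemma
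\ref{lemma-round} applies.

If $\xi$ is even, then $(W_i,H)=0$. By (\ref{equation-trace}) and
(\ref{equation-stable}),
$$F_0(M) = \sum_iQ(W_i)\le\frac12\sum_i\|PW_i\|^2\le
\frac12\sum_i\|W_i\|^2 = F_0(M).$$
So $W_i = y_i^{\perp}$ for some $y_i\in\R^N$, and therefore
$$|e_i^{\perp}|^2 = \langle Je_i^{\perp},y_i\rangle
= \pm *(\xi\wedge e_i\wedge y_i),$$
with a fixed sign. The right hand side is a constant $n$-form evaluated
on $\xi$, so its unweighted integral over $M$ vanishes by Stokes'
theorem. Thus $e_i^{\perp}\equiv0$ for all $i$, which is absurd.
\end{proof}

The symmetry was used here only to remove one of the two terms on the
right hand side of (\ref{equation-stable}). We have not been able to
estimate them together.

\medskip
{\bf Question:} Does every closed, connected, oriented self-shrinker
$M^n\subset\R^{n+2}$, other than the round sphere, satisfy
$$\sum_i\Big(\frac{(W_i,H)^2}{\|H\|^2}+\frac12\|PW_i\|^2\Big)<F_0(M)\,?$$

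By (\ref{equation-trace}), a positive answer would remove the symmetry
assumption from Theorem \ref{theorem-stable}.

\end{document}
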